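\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\SSS}{\mathcal S}
\newcommand{\sm}{\setminus}
\newcommand{\mo}{\operatorname{m}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Typical dynamics of unicritical polynomials via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
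Avila, Lyubich and Shen showed that almost every real map $z^d+c$ with connected Julia set is regular, Collet-Eckmann or infinitely renormalizable, and that almost every complex one is hyperbolic or infinitely renormalizable. We give a short proof of both theorems. Estimates are carried from the dynamical plane to the parameter plane by the maximum principle, with no quasiconformal maps.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $d\ge2$ and consider the family
$$f_c(z)=z^d+c,$$
with connectedness locus $\MM$. Whenever real dynamics is discussed, $d$ is even. A real parameter $c\in\MM$ is

\smallskip\noindent$\bullet$ \emph{regular} when $f_c$ has an attracting cycle;

\noindent$\bullet$ \emph{infinitely renormalizable} when the minimal periods of its periodic intervals are unbounded;

\noindent$\bullet$ \emph{Collet-Eckmann} when $|Df_c^n(c)|\ge C\lambda^n$ for some $C>0$, $\lambda>1$ and all $n$.

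\smallskip
Our purpose is to reprove the main theorem of Avila, Lyubich and Shen \cite{ALS}, together with its complex companion.

\begin{thm}\label{real}
Lebesgue almost every $c\in\MM\cap\R$ is regular, Collet-Eckmann or infinitely renormalizable.
\end{thm}

\begin{thm}\label{complex}
Lebesgue almost every $c\in\C$ is hyperbolic or infinitely renormalizable.
\end{thm}

\begin{rem}
For $d=2$, the first theorem is due to Lyubich \cite{Ly} and Avila and Moreira \cite{AM}, and the second to Shishikura \cite{Sh}. The paper \cite{ALS} also has a pointwise refinement of Theorem \ref{complex}, which we do not discuss.
\end{rem}

The central difficulty is to control the parapuzzle when the dynamical moduli are only bounded below. A \emph{large} modulus passes to the parameter plane by the argument principle (\cite[\S4]{Ly}, \cite[Lemma 2.2(1)]{ALS}), but a small one need not. In \cite{ALS} this is overcome with the uniformly quasiconformal pseudo-conjugacies of \cite{AKLS}, the $\lambda$-lemma, and a comparison of two nests of puzzle pieces.

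We avoid small moduli instead. An iterate of bounded degree sends a deep puzzle piece onto a much shallower one, and the images of the return domains have \emph{large} modulus there. As a function of $c$, the corresponding point of the critical orbit has bounded valence. The maximum principle then gives the only phase-parameter estimate we need (Lemma \ref{transfer}). The dynamical bounds are proved directly, on one page, in a form that covers finitely renormalizable maps.

\begin{rem}
Besides classical material on rays, puzzles and interval maps, we quote three results.
\begin{itemize}
\item The Covering Lemma of Kahn and Lyubich (\S\ref{conformal}), a statement of conformal geometry on which \cite{ALS} also rests.
\item The theorem of Gao and Shen, combined with Levin's transversality, that summable parameters are almost surely Collet-Eckmann (\S\ref{realsec}). It takes the place that \cite{AM} has in \cite{ALS}.
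\item For Theorem \ref{complex} only, and as in \cite{ALS}, Rivera-Letelier's theorem on non-recurrent parameters (\S\ref{areasec}).
\end{itemize}
No result of \cite{ALS}, \cite{AKLS} or \cite{KL2} is used.
\end{rem}

\begin{rem}
Several ideas are borrowed. Section \ref{nest} is a shortened variant of the argument of Kahn and Lyubich \cite{KL2}; for nests with doubling times see also \cite{KSS}. The quantity $\mo(Z)$ and its behavior on children come from \cite{AKLS}. Excluding early central returns and concluding by martingale convergence is the scheme of \cite[\S5]{ALS}. Lemma \ref{summable} is a criterion of Martens-Nowicki type \cite{MN}, and \S\ref{areasec} moves the level-by-level escape argument of \cite{Sh,ALS} to the parameter plane.
\end{rem}

\subsection{Notations}
We put $\xi_t=\xi_t(c)=f_c^t(0)$, and often write $f$ for $f_c$. A \emph{pullback} of a domain is a component of its preimage under an iterate. For disks $X\subset U$, $\mod(U\sm X)$ is the modulus of $U\sm\overline X$, and is $0$ unless $X\Subset U$.

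Sections \ref{conformal}--\ref{slow} apply in two settings. In the \emph{complex setting} $|A|$ is the area of $A$, and in the \emph{real setting} it is the length of $A\cap\R$. In both, $\P(A\,|\,\WW)=|A\cap\WW|/|\WW|$.

\section{Moduli and a measure lemma}\label{conformal}

We use Gr\"otzsch's inequality, and the fact that pulling back a pair of disks by a branched covering of degree $D$ divides the modulus by at most $D$. Teichm\"uller's extremal ring gives
\begin{equation}\label{ring}
\mod(U\sm X)\ge m\ge1\quad\Longrightarrow\quad \diam X\le e^{-m}\dist(X,\partial U).
\end{equation}

The following is the Covering Lemma of \cite{KL1}, with collar constant $1$. A new proof was recently given by Drach \cite{D}.

\medskip\noindent\textbf{Covering Lemma.} \emph{Let $A\Subset A'\Subset U$ and $B\Subset B'\Subset V$ be Jordan disks, and let $F:(U,A',A)\to(V,B',B)$ be a holomorphic branched covering between the respective disks, of degree $D$ on $U$ and $D'$ on $A'$. Then
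$$\mod(U\sm A)\ge\min\Big\{\epsilon(D),\ \mod(B'\sm B),\ \frac{\mod(V\sm B)}{C_*D'^2}\Big\},$$
where $\epsilon(D)>0$ and $C_*$ is an absolute constant.}
\medskip

Let $\WW$ be a bounded simply connected domain. An \emph{$r$-disk} in $\WW$ is the image of $\{|z|\le r\}$, $r<1$, under a conformal map of the unit disk onto $\WW$. Its \emph{center} is the image of $0$. In the real setting we assume that $\WW$ is symmetric about $\R$, so that $\WW\cap\R$ is a hyperbolic geodesic.

\begin{lem}\label{measure}
If a Borel set $K\subset\WW$ is covered by $D$ or fewer $e^{-m/D}$-disks, where $m\ge1$, then $|K|\le C_De^{-m/D}\,|\WW\sm K|$.
\end{lem}

\begin{proof}
Let $\nu$ be hyperbolic area, or hyperbolic length on $\WW\cap\R$. Then $\nu(K)\le A_De^{-m/D}$ for a constant $A_D$. Let $w$ be the density of Lebesgue measure with respect to $\nu$, and let $\sigma$ be its supremum on $K$ (or on $K\cap\R$). Thus $|K|\le\sigma\nu(K)$.

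Take a hyperbolic ball (or segment) of $\nu$-measure $A_D+1$, centered at a point where $w>\sigma/2$. By Koebe's theorem, $w\ge\sigma/C'_D$ on it. The part of it outside $K$ has $\nu$-measure at least $1$, so $|\WW\sm K|\ge\sigma/C'_D$.
\end{proof}

\section{Puzzle and parapuzzle}

\subsection{B\"ottcher coordinates and rays}
The Green function $G_c(z)$ is continuous in $(c,z)$. The B\"ottcher coordinate $\varphi_c$ is conformal on $\{G_c>G_c(0)\}$ and holomorphic in $c$. The map $\Phi(c)=\varphi_c(c)$ is a conformal isomorphism from $\C\sm\MM$ onto $\{|z|>1\}$, and it defines the parameter rays. We recall the Douady-Hubbard theory of rational rays (\cite{DH}; for general $d$, \cite{EMS}).

\smallskip\noindent(R1) A periodic parameter ray lands at a parabolic parameter. A strictly preperiodic one lands at a parameter $c$ with strictly preperiodic critical point, and the dynamical ray of the same angle lands at the critical value of $f_c$. Hence rational parameter rays that land together have the same preperiod.

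\smallskip\noindent(R2) Let $\theta$ be rational, and let $c$ vary off the closed parameter rays of angles $d\theta,d^2\theta,\dots$ Then the dynamical ray of angle $\theta$ is smooth, and it lands at a point whose orbit avoids $0$ and ends on a repelling cycle. The closed ray moves holomorphically, keeping its B\"ottcher coordinates. Whether two such rays land together is locally constant in $c$.

\subsection{The pieces}
Take a repelling cycle of some $f_c$, $c\in\MM$, with at least two rays landing at each of its points. Let $\Theta$ be the set of their angles, and let $\Theta_n=\{\theta:d^n\theta\in\Theta\}$. In the real setting we require $\Theta=-\Theta$.

A \emph{parapuzzle piece} of depth $n\ge1$ is a component of $\{c:G_c(c)<d^{1-n}\}$ minus the closed parameter rays with angles in $\Theta_{n-1}$. It is simply connected, and its boundary meets $\MM$ in a finite set. In the real setting it is symmetric if it meets $\R$. We work inside a piece $\Omega$ of depth $1$ over which the rays of $\Theta$ land as they do for the initial map. There are countably many pairs $(\Theta,\Omega)$.

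For $c\in\Omega$, the \emph{puzzle pieces} of depth $0$ are the components of $\{G_c<1\}$ minus the closed rays with angles in $\Theta$. Their pullbacks under $f^n$ are the pieces of depth $n$. Pieces are Jordan disks, and if two of them meet then the deeper one lies in the other. The \emph{critical} piece of depth $n$, if there is one, is the piece $Y^n\ni0$.

By (R1) and (R2), $Y^n$ exists exactly when $c$ lies in a parapuzzle piece $\PP^n=\PP^n(c)$ of depth $n$. Over $\PP^n$, the boundaries of all pieces of depth at most $n$ move holomorphically, keeping their B\"ottcher coordinates. We identify pieces by this motion; then $f^t(Y^n)$, $t\le n$, is the same piece throughout $\PP^n$. If $V=Y^n$, we write $\VV$ for $\PP^n$, and likewise for other letters.

Let $I(\PP^n)$ be the set of angles on the equipotential part of $\partial f(Y^n)$. If $c$ escapes, the ray from the critical value to infinity leaves $f(Y^n)$ through this part. Hence
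\begin{equation}\label{angle}
\arg\Phi(c)\in I(\PP^n)\qquad\text{for }c\in\PP^n\sm\MM.
\end{equation}

\begin{lem}\label{compact}
If $Y^N\Subset Y^q$ and $q\ge1$, then $\PP^N\Subset\PP^q$.
\end{lem}

\begin{proof}
Since $f(Y^N)\Subset f(Y^q)$, the closed set $I=\overline{I(\PP^N)}$ misses $\Theta_{q-1}$. By \eqref{angle}, a point of $\partial\PP^N$ either lies outside $\MM$ and has its angle in $I$, or is the landing point of a ray with angle in $I\cap\Theta_{N-1}$. Such a ray has preperiod at least $q$. By (R1), neither kind of point is on a closed ray with angle in $\Theta_{q-1}$. Finally, $G_c(c)\le d^{1-N}<d^{1-q}$ on $\partial\PP^N$.
\end{proof}

Let $\NN\subset\Omega$ be the set of $c$ for which all the $Y^n$ exist, and the first return time of $0$ to $Y^n$ is finite and tends to infinity with $n$.

Suppose that $c\in\MM$ has only repelling cycles and is not infinitely renormalizable. As usual (see \cite{H,Sc}), build the puzzle on the cycle of the dividing fixed point of its last simple renormalization, or of $f_c$ itself if it has none. Bounded return times would give a further renormalization. Therefore
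\begin{equation}\label{dichotomy}
\text{either $0$ is non-recurrent, or $c\in\NN$ for this puzzle.}
\end{equation}
For real $c$, the real traces of the little Julia sets are periodic intervals, so \eqref{dichotomy} applies with the definition of the Introduction. The cycle is then real, and $\Theta=-\Theta$.

If $A\subset\NN$ belongs to the $\sigma$-algebra generated by the parapuzzle pieces, as $\NN$ itself does, then martingale convergence gives
\begin{equation}\label{levy}
\P(A\,|\,\PP^n(c))\to1\qquad\text{for almost every }c\in A.
\end{equation}

\subsection{Children}
Let $Z=Y^q$. A \emph{landing domain} of $Z$ is a piece $L$ such that, for some $s\ge0$, $f^s(L)=Z$ and the earlier images of $L$ miss $Z$. The map $f^s:L\to Z$ is univalent. A \emph{return domain} is a piece $X\subset Z$ such that $f(X)$ is a landing domain. Every pullback of $Z$ lies in a landing domain, and in a return domain if it is strictly inside $Z$. For critical pieces $Z\supset Z'$ put
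$$\mo(Z)=\inf_X\mod(Z\sm X),\qquad \mo(Z,Z')=\inf_L\mod(Z\sm L).$$
Here $X$ runs over the return domains of $Z$, and $L$ over the landing domains of $Z'$ contained in $Z$.

The piece $Y^{q+t}$ is a \emph{child} of $Z$, with \emph{time} $t\ge1$, if $f^{t-1}$ maps $f(Y^{q+t})$ univalently onto $Z$. The critical return domain is the \emph{first} child. We call the pair $(Z,Y^{q+t})$ \emph{tight} if $0$ does not return to $Z$ before time $t$. Then $Y^{q+t}$ contains every critical pullback of $Z$ other than $Z$.

\begin{lem}\label{children}
Let $Z\supset Z'\supset Z''$ be critical pieces.
\begin{enumerate}
\item $\mo(Z,Z'')\ge\mo(Z,Z')+\mo(Z',Z'')$.
\item If $Z'$ is a child of $Z$ with time $t$, then the visits of any orbit to $Z'$ are at least $t$ apart, $\mo(Z,Z')\ge\mo(Z)$, and $\mo(Z')\ge\mo(Z,Z')/d$.
\item If $(Z,Z')$ is tight, then each first landing map $L\to Z'$ extends to a univalent map onto $Z$. Hence $\mo(Z,Z')=\mod(Z\sm Z')$.
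\end{enumerate}
\end{lem}

\begin{proof}
(1) A landing domain $L''\subset Z$ of $Z''$ lies in a landing domain $L'\subset Z$ of $Z'$. The univalent map $L'\to Z'$ takes $L''$ to a landing domain of $Z''$. Apply Gr\"otzsch's inequality.

(2) If $0<s<t$ and $f^s(Z')$ met $Z'$, it would contain $Z'$, and so contain $0$. This proves the first claim. The second holds because a landing domain of $Z'$ in $Z$ is a pullback of $Z$ strictly inside $Z$. By the first claim, the degree $d$ map $f^t:Z'\to Z$ takes return domains of $Z'$ to landing domains of $Z'$. This gives the third.

(3) Pull $Z$ back along the orbit of $L$. A critical pullback would lie in $Z'$, contrary to the landing being the first one. If $L\subset Z$, then the pullback containing $L$ also lies in $Z$.
\end{proof}

\subsection{From phase to parameter}
The next lemma is the key step.

\begin{lem}\label{transfer}
Let $\WW$ be a parapuzzle piece of depth $n$, and let $1\le t\le n$. Put $U=f^t(Y^n)$, and let $D$ be the degree of $f^{t-1}:f(Y^n)\to U$. Let $X\subset U$ be a piece of depth $x\le n$ such that
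$$\mod(U\sm X)\ge m\ge1\qquad\text{for all }c\in\WW.$$
Then $K=\{c\in\WW:\xi_t(c)\in X\}$ is covered by $D$ or fewer $e^{-m/D}$-disks, whose centers satisfy $G_c(\xi_t(c))=d^{-x}$. In particular,
\begin{equation}\label{loss}
|K|\le C_De^{-m/D}\,|\WW\sm K|.
\end{equation}
\end{lem}

\begin{proof}
Choose a point $a(c)=\varphi_c^{-1}(\zeta)$ of irrational angle on the equipotential part of $\partial X$. It is defined throughout $\WW$, because $G_c(0)<d^{-n}\le d^{-x}$.

\emph{Zeros of $\xi_t-a$.} At and near a zero we have $\varphi_c(\xi_t(c))=\Phi(c)^{d^{t-1}}$. So each zero is simple and solves $\Phi(c)^{d^{t-1}}=\zeta$. At most $D$ angles of $I(\WW)$ are sent to $\arg\zeta$ by multiplication by $d^{t-1}$. By \eqref{angle} and the injectivity of $\Phi$, there are at most $D$ zeros. Let $\beta$ be the finite Blaschke product on $\WW$ with these zeros (a Blaschke product composed with a Riemann map; $\beta=1$ if there are none). For each moving point $b(c)$ of $\partial X$, the function
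$$h_b=\beta\cdot\frac{b-a}{\xi_t-a}$$
is holomorphic on $\WW$.

\emph{Boundary values.} On $\overline X$, the function $G_c$ takes both values $0$ and $d^{-x}$. Hence $\diam X$ is bounded below over $\WW$. Let $c\to c'\in\partial\WW$.

Suppose $c'\notin\MM$. Then $\Phi(c')$ has potential $d^{1-n}$ or angle in $\Theta_{n-1}$. So the point $w(c)=\varphi_c^{-1}(\Phi(c'))$ lies in no piece of depth $n-1$, and $f_c^{t-1}(w(c))\notin U$. Since $w(c)\to c'$, the distance from $f_c^{t-1}(w(c))$ to $\xi_t(c)$ tends to $0$. By \eqref{ring},
$$|\xi_t-a|\ge\dist(a,\partial U)-o(1)\ge e^m\diam X-o(1).$$
Thus $\limsup|h_b|\le e^{-m}$ at $c'$.

Suppose $c'$ is one of the finitely many points of $\partial\WW\cap\MM$. Then $G_c(\xi_t)\to0$ while $G_c(a)=d^{-x}$, so $h_b$ stays bounded near $c'$.

The maximum principle, which allows finitely many exceptional boundary points for bounded functions, gives $|h_b|\le e^{-m}$ on $\WW$.

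\emph{Conclusion.} If $c\in K$, then $|b(c)-a(c)|\ge|\xi_t(c)-a(c)|$ for some $b$. Hence $|\beta(c)|\le e^{-m}$, and one of the factors of $\beta$ is at most $e^{-m/D}$ in absolute value at $c$. Lemma \ref{measure} gives \eqref{loss}.
\end{proof}

\section{The doubling nest}\label{nest}

Throughout this section $c_0\in\NN$ is fixed, and parapuzzle pieces are those containing $c_0$.

\subsection{The initial modulus}

\begin{lem}\label{initial}
There are a critical piece $Q^0$, a depth $N$ and $\mu_0>0$ such that $\mo(Q^0)\ge\mu_0$ for all $c\in\PP^N$.
\end{lem}

\begin{proof}
First, $Y^h\Subset Y^0$ for some $h$. Otherwise every $\partial Y^n$ contains a point of the cycle. Near the cycle, all pieces are cut out by the rays of $\Theta$. So one germ of a sector between adjacent rays lies in every $Y^n$. Some iterate $f^p$ fixes this germ, whence $f^p(Y^{n+p})=Y^n$ for all $n$. This bounds the return times, a contradiction.

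Pulling back along visits of $0$ to $Y^h$, we get $Y^q\Subset Y^{q-h}$ for arbitrarily large $q$. Choose such a $q$ so large that $0$ does not return to $Y^{q-h}$ before time $h$, and put $Q^0=Y^q$.

Let $c\in\PP^q$, and let $X$ be a return domain of $Q^0$ with return time $s$. Then $s\ge h$, since otherwise $f^s(Y^q)=Y^{q-s}$ would give an earlier return of $0$. So the pullback $X'\supset X$ of $Y^{q-h}$ under $f^s$ lies in $Q^0$. For $0<i\le s-h$, the piece $f^i(X')$ has depth at least $q$ and is not contained in $Q^0$, so it is not critical. Thus $f^s|X'$ has degree at most $d^h$, and
$$\mo(Q^0)\ge d^{-h}\mod(Y^{q-h}\sm Y^q).$$
The right side is bounded below on compact subsets of $\PP^q$. Choose $N$ with $Y^N\Subset Y^q$ and apply Lemma \ref{compact}.
\end{proof}

\subsection{Doubling times}
Every critical piece $Z$ of $f_{c_0}$ has a child other than its first child $Z_1$. Indeed, let $g:Z_1\to Z$ be the return map. If the $g$-orbit of $0$ stayed in $Z_1$, every $g^{-i}(Z)$ would be a critical piece containing $g(0)$, and the return times would be bounded. So let $i\ge1$ be minimal with $g^i(0)\notin Z_1$, and let $X\ne Z_1$ be the return domain containing $g^i(0)$. For $1\le j\le i$, the component of $g^{-(i-j)}(X)$ containing $g^j(0)$ is not critical, because $g^{i-j}(0)\in Z_1$. Hence the critical component of $g^{-i}(X)$ is a child of $Z$, and it is not the first.

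Starting from $Q^0$, let $Q^n$ be a child of $Q^{n-1}$ other than the first, and let $\tau_n$ be its time. The critical orbit visits $Q^n$ at the times $0$ and $\tau_{n+1}$, and at least once in between. Lemma \ref{children}(2) gives
\begin{equation}\label{double}
\tau_{n+1}\ge2\tau_n.
\end{equation}
For $k\le n$, let $F_{n,k}=f^T:Q^n\to Q^{n-k}$, where $T=\tau_n+\dots+\tau_{n-k+1}<2\tau_n$. This map has degree $d^k$. The nest $Q^0,\dots,Q^n$ persists over $\QQ^n$, with the same times.

\begin{thm}\label{bounds}
There are $\mu>0$ and $k$ such that, for all large $n$ and all $c\in\QQ^n$, we have $\mo(Q^n)\ge\mu$, and
$$\mod(Q^{n-k}\sm F_{n,k}(X))\ge1$$
for every return domain $X$ of $Q^n$.
\end{thm}

\begin{proof}
Fix a parameter for which $Q^0,\dots,Q^n$ persist. Suppose that $\mo(Q^j)\ge\mu>0$ for $j<n$. Let $3\le k\le n$, let $F=F_{n,k}=f^T$, and let $X$ be a return domain of $Q^n$.

The return time of $X$ is at least $\tau_n$, so $X$ is mapped onto $Q^{n-1}$ at a time which is at least $2\tau_n>T$. Hence $F(X)$ lies in a landing domain $B$ of $Q^{n-1}$. In turn, $B$ lies in a landing domain $B'\subset Q^{n-k}$ of $Q^{n-2}$. By Lemma \ref{children}(1),(2), we have $B'\Subset Q^{n-k}$ and
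\begin{equation}\label{sum}
\mod(B'\sm B)\ge\mu,\qquad \mod(Q^{n-k}\sm B)\ge(k-1)\mu.
\end{equation}

Let $A\subset A'$ be the pullbacks of $B\subset B'$ under $F$ that contain $X$. We claim that $F|A'$ has degree at most $d^4$. Consider the times $0\le i<T$ at which $f^i(A')$ is critical. Below $\tau_n+\tau_{n-1}$, the only candidates are $0$ and $\tau_n$. By \eqref{double}, the others lie in an interval of length less than $2\tau_{n-2}$. At each of them $f^i(A')$ is a critical pullback of $Q^{n-2}$, so it lies in $Q^{n-2}$. These times are therefore at least $\tau_{n-2}$ apart, and there are at most two of them. This proves the claim.

The Covering Lemma now yields
$$\mod(Q^n\sm X)\ge\mod(Q^n\sm A)\ge\min\Big\{\epsilon(d^k),\ \mu,\ \frac{(k-1)\mu}{C_*d^8}\Big\}.$$
Fix $k_0\ge3+C_*d^8$ and put $\mu=\min\{\epsilon(d^{k_0}),\,\mu_0d^{-k_0}\}$. Take $n$ so large that $\QQ^n\subset\PP^N$, and let $c\in\QQ^n$. Then $\mo(Q^j)\ge\mu$ for all $j\le n$. For $j<k_0$ this follows from Lemma \ref{children}(2), and for larger $j$ from the last inequality with $k=k_0$, by induction.

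Finally, apply \eqref{sum} with any fixed $k\ge3+1/\mu$.
\end{proof}

\section{Slow recurrence}\label{slow}

\subsection{Non-central returns}
Let $\VV$ be a parapuzzle piece of depth $v$, let $V=Y^v$, and put $\mo(\VV)=\inf_{c\in\VV}\mo(V)$. For $c\in\VV$, let $t_1<t_2<\cdots$ be the return times of $0$ to $V$; there may be finitely many. Put $V_0=V$ and $V_j=Y^{v+t_j}$, and let $\VV_j\ni c$ be the corresponding parapuzzle piece.

The $j$-th return is \emph{central} if $\xi_{t_j}\in V_1$. The return domain containing $\xi_{t_j}$ is $f^{t_j}(V_{j+1})$. So the times $t_1,\dots,t_j$, and the centrality of each of the first $j-1$ returns, are constant on $\VV_j$. For a given $j$, distinct pieces $\VV_j$ are thus disjoint. If none of the first $S-1$ returns is central, we call $\VV_S$ an \emph{$S$-successor} of $\VV$.

\begin{lem}\label{successor}
Let $\VV_S$ be an $S$-successor of $\VV$, and let $m=\mo(\VV)$. Then, over $\VV_S$:
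\begin{enumerate}
\item $V_1,\dots,V_S$ are children of $V$, and $\mo(V_j)\ge m/d$ for $j\le S$;
\item for $j<S$, the pair $(V_j,V_{j+1})$ is tight and $\mod(V_j\sm V_{j+1})\ge m/d$;
\item $\mo(V_S)\ge Sm/d^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Non-central return domains are mapped univalently onto $V$. With Lemma \ref{children}(2), this gives (1). Statement (2) is clear for $j=0$. For $1\le j<S$, the critical point does not return to $V_j\subset V_1$ before time $t_{j+1}$, so the pair is tight. The degree $d$ map $f^{t_j}:V_j\to V$ takes $V_{j+1}$ to a return domain, which gives the modulus. By Lemma \ref{children}(1),(3), we get $\mo(V,V_S)\ge Sm/d$. Then (3) follows from Lemma \ref{children}(2).
\end{proof}

From now on $S=2d^2$. A parameter $c\in\NN$ is \emph{slow} if it lies in a nest $\VV^0\supset\VV^1\supset\cdots$ where $\mo(\VV^0)\ge1$ and each piece is an $S$-successor of the previous one. In such a nest $\mo(\VV^i)\ge2^i$. The set $\SSS$ of slow parameters belongs to the $\sigma$-algebra generated by the parapuzzle pieces.

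\subsection{Slow parameters have full measure}

\begin{thm}\label{full}
In both settings, $|\NN\sm\SSS|=0$.
\end{thm}

\begin{proof}
Let $c_0\in\NN$, and take $\mu$, $k$ and a large $n$ from Theorem \ref{bounds}. Write $E=Q^n$ and $F=F_{n,k}=f^T$. Let $\EE_1\ni c_0$ be the parapuzzle piece of the first child $E_1$ of $E$. Fix an integer $S_0\ge d^2/\mu$.

We remove parameters from $\EE_1$ as follows. For $j=1,\dots,S_0-1$ in turn, remove those whose $j$-th return to $E$ is central. A survivor that returns $S_0$ times lies in an $S_0$-successor $\VV^0$, and $\mo(\VV^0)\ge1$. Inductively, in each piece $\VV^i$ so obtained, remove for $j=1,\dots,S-1$ in turn the parameters whose $j$-th return to $V^i$ is central, and pass to the $S$-successors $\VV^{i+1}$. A parameter that stops returning is not removed afterwards. Every surviving parameter of $\NN$ is slow.

At each step, the removed set lies in a disjoint union of pieces $\WW=\EE_j$ or $\WW=\VV^i_j$ from which nothing has yet been removed. Let $K$ be the part removed from $\WW$. If $|K|\le\kappa|\WW\sm K|$ for all these $\WW$, then the step divides the surviving measure by at most $1+\kappa$. We bound $\kappa$ by \eqref{loss}.

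\smallskip\noindent$\bullet$ For $\WW=\EE_j$, take $t=t_j+T$, $U=Q^{n-k}$ and $X=F(E_1)$. Since $E_j$ is a child of $E$, the degree is $D=d^k$. By Theorem \ref{bounds} we may take $m=1$. A central return implies $\xi_t\in X$, so $\kappa=C_{d^k}$ will do.

\smallskip\noindent$\bullet$ For $\WW=\VV^i_j$, take $t=t_j$, $U=V^i$, $X=V^i_1$, $D=1$ and $m=2^i$. Then $\kappa=C_1e^{-2^i}$.

\smallskip
The survivors therefore fill a proportion of $\EE_1$ which is at least
$$\delta=(1+C_{d^k})^{-S_0}\prod_{i\ge0}\big(1+C_1e^{-2^i}\big)^{-S}>0.$$
So $\P(\NN\sm\SSS\,|\,\EE_1)\le1-\delta$, with $\delta$ independent of $n$. As $c_0\in\NN$ was arbitrary, \eqref{levy} shows that $\NN\sm\SSS$ is null.
\end{proof}

\section{Conclusion}

\subsection{Real parameters}\label{realsec}
We use two classical facts (see \cite{MS}). The first is the Koebe principle for maps with negative Schwarzian derivative. The second is Ma\~n\'e's theorem: if all cycles of $f$ are repelling, then bounded real orbits expand at a uniform exponential rate as long as they avoid a given neighborhood of $0$.

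\begin{lem}\label{summable}
If $c\in\SSS$ is real and all cycles of $f_c$ are repelling, then $\sum_{j\ge0}|Df^j(c)|^{-1}<\infty$.
\end{lem}

\begin{proof}
List the pieces $V^0,V^0_1,\dots,V^0_S=V^1,V^1_1,\dots$ as $Z_0\supset Z_1\supset\cdots$. By Lemma \ref{successor}, consecutive pairs are tight, and both $\mo(Z_i)$ and $\mod(Z_i\sm Z_{i+1})$ are at least $m_i=2^{\lfloor i/S\rfloor}/d$. Put $\epsilon_i=e^{-m_i}$, so that $\sum\epsilon_i<\infty$.

Pieces that meet $\R$ are symmetric, and $I_i=Z_i\cap\R$ is an interval $(-r_i,r_i)$. Let
$$\Sigma_i=\sup_y\sum_{j=0}^{s-1}|Df^j(f(y))|^{-1},$$
where $y\in I_i$ returns to $I_i$ and $s$ is its first return time. By Ma\~n\'e's theorem, each $\Sigma_i$ is finite. Taking $y=0$, we see that it suffices to bound the sequence $\Sigma_i$.

Fix a large $i$, and write $r=r_i$, $r'=r_{i+1}$, $\epsilon=\epsilon_i$. By \eqref{ring}, $r'\le\epsilon r$. Let $y_0\in I_{i+1}$, and let $y_k=f^{s_k}(y_0)$ be its successive returns to $I_i$, with $s_0=0$. Suppose that $y_\ell$ is the first of these returns to lie in $I_{i+1}$. Let $X_k$ be the return domain of $Z_i$ containing $y_k$. Put $x=f(y_0)$ and $A_k=|Df^{s_k}(x)|$. We claim that
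\begin{equation}\label{growth}
A_k\ge(C\epsilon)^{-k},\qquad 0\le k<\ell,
\end{equation}
where $C\ge1$ depends only on $d$. We have $A_0=1$. For $k\ge1$ there are two cases.

\emph{Case 1: $|y_k|\ge r/2$.} By \eqref{ring}, $\diam X_{k-1}\le\epsilon r$, and so $\diam f(X_{k-1})\lesssim\epsilon r^d$. The landing map $f(X_{k-1})\to Z_i$ extends univalently onto $Z_{i-1}$, by Lemma \ref{children}(3). It thus has bounded distortion, and its derivative is $\gtrsim r/(\epsilon r^d)$. Multiplying by $|Df(y_k)|\gtrsim r^{d-1}$, we get $A_k/A_{k-1}\gtrsim1/\epsilon$.

\emph{Case 2: $|y_k|<r/2$.} For $1\le j\le k$, let $W_j\ni x$ be the pullback of $Z_i$ under $f^{s_j-1}$. The domains $X_1,\dots,X_{k-1}$ are not critical, by tightness. So $W_j\to Z_i$ is univalent, and for $j<k$,
$$\mod(W_j\sm W_{j+1})=\mod(Z_i\sm X_j)\ge m_i.$$
Let $\delta_j$ be the distance from $x$ to the right endpoint of $W_j\cap\R$. Then $\delta_{j+1}\le\epsilon\delta_j$, by \eqref{ring}. Tightness also gives $X_0\subset Z_{i+1}$. Hence $W_1=f(X_0)$ does not contain $c+r'^d$, and since $x\ge c$ we have $\delta_1\le r'^d$.

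The point $y_k$ is well inside $I_i$, so the Koebe principle gives $|Df^{s_k-1}(x)|\gtrsim r/\delta_k$. As $|y_k|\ge r'$,
$$A_k\gtrsim\frac{r\,r'^{\,d-1}}{\epsilon^{k-1}r'^{\,d}}\ge\epsilon^{-k}.$$

The two cases prove \eqref{growth} by induction. Now split the sum for $y_0$ at the times $s_k$. The chain rule bounds it by $\Sigma_i\sum_{k<\ell}A_k^{-1}$. Hence $\Sigma_{i+1}\le\Sigma_i/(1-C\epsilon_i)$ for all large $i$, and the sequence $\Sigma_i$ is bounded.
\end{proof}

Suppose that $\sum_j|Df_c^j(c)|^{-1}<\infty$. Levin \cite{Le} proved that then $\sum_j1/Df_c^j(c)\ne0$. For our family, this is the non-degeneracy hypothesis in the Main Theorem of Gao and Shen \cite{GS}. Their theorem then reads as follows.\footnote{It is applied on an interval $[-b,b]$ slightly smaller than the real filled Julia set. All nearby maps send this interval into itself.}

\medskip\noindent\textbf{Theorem} (Gao-Shen, Levin)\textbf{.} \emph{Let $c$ be an interior point of the interval $\MM\cap\R$ such that all cycles of $f_c$ are repelling and $\sum_j|Df_c^j(c)|^{-1}<\infty$. Then $c$ is a Lebesgue density point of the real Collet-Eckmann parameters.}

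\begin{proof}[Proof of Theorem \ref{real}]
Only countably many real parameters have a neutral cycle. So consider $c\in\MM\cap\R$ that has only repelling cycles and is not infinitely renormalizable. If $0$ is non-recurrent, then $c$ is Collet-Eckmann by Ma\~n\'e's theorem. Otherwise, by \eqref{dichotomy}, $c$ belongs to one of countably many sets $\NN$.

By Theorem \ref{full} and Lemma \ref{summable}, almost every such $c$ is summable, and hence is a density point of the Collet-Eckmann set. By Lebesgue's density theorem, almost every such $c$ belongs to that set.
\end{proof}

\subsection{Zero area}\label{areasec}

\begin{thm}\label{zero}
The set $\NN$ has zero area.
\end{thm}

\begin{proof}
Let $c_0\in\SSS$, with nest $\VV^0\supset\VV^1\supset\cdots$. After dropping finitely many pieces, we may assume that $\mo(\VV^i)\ge m_i\ge1$, where the numbers $\kappa_i=2C_de^{-m_i/d}$ have sum at most $1/2$.

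Fix $J$, and let $\UU=\VV^J_1\ni c_0$. Say that a parapuzzle piece $\WW\subset\UU$ of depth $n$ has \emph{level} $i\le J$ if $Y^n$ is a child of $V^i$ over $\WW$. Let $\UU_i$ be the union of the pieces of level $i$, so that $\UU_J=\UU$.

\emph{Going up one level.} Let $\WW$ have level $i+1$, and let $t$ be the time of the child $Y^n$. Write $V=V^i$, so that $V^{i+1}=V_S$, and let $g=f^{t_S}:V_S\to V$. Since $\xi_{t_S+t}\in V$, the point $g(0)$ lies in a return domain $X_*$ of $V$ of depth at most $n$, the same throughout $\WW$. Apply \eqref{loss} at time $t+t_S$, with $U=V$ and $D=d$. It shows that the set where $g(\xi_t)\in V_1\cup X_*$ has area at most $\kappa_i|\WW|$.

For any other $c\in\NN\cap\WW$, the point $g(\xi_t)$ lies in a return domain that contains neither $0$ nor the critical value of $g$. So $V$ pulls back univalently to $g(\xi_t)$, then to $\xi_t$, and then to $c$. That is, $c\in\UU_i$. Summing over the maximal pieces $\WW$ and over $i$, we obtain
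\begin{equation}\label{up}
|(\NN\cap\UU)\sm\UU_0|\le|\UU|/2.
\end{equation}

\emph{Escaping from level $0$.} Now let $V=V^0$, and let $x$ be the depth of $V_1$. For a piece $\WW$ of level $0$, whose child has time $t$, put $K(\WW)=\{c\in\WW:\xi_t\in V_1\}$. These sets cover $\NN\cap\UU_0$: follow the orbit of $\xi_t$ until it lands in $V_1$, and use Lemma \ref{children}(3).

By Lemma \ref{transfer} with $D=1$, a non-empty $K(\WW)$ lies in an $e^{-1}$-disk whose center satisfies $G_c(\xi_t)=d^{-x}$. At this center $\xi_t=a$, where $a(c)\in\partial V_1$ is the point chosen in the proof of that lemma. The function $\xi_t-a$ is bounded on $\WW$ by a constant depending only on $d$. By Schwarz's lemma and the continuity of $G$, there is $\eta>0$, depending only on $d$ and $x$, such that
$$d^{-x-1/2}<G_c(\xi_t(c))<d^{-x+1/2}$$
on the concentric $\eta$-disk $\Delta(\WW)$.

These disks miss $\MM$. They are also pairwise disjoint, because the value $G_c(c)=d^{1-t}G_c(\xi_t)$ determines $t$, and hence the depth of $\WW$. By Koebe's theorem, $|K(\WW)|\le C|\Delta(\WW)|$, with $C$ depending only on $\eta$. Hence
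\begin{equation}\label{out}
|\NN\cap\UU_0|\le C\,|\UU\sm\NN|.
\end{equation}

By \eqref{up} and \eqref{out}, the number $p=\P(\NN\,|\,\UU)$ satisfies $p\le1/2+C(1-p)$. So it is bounded away from $1$, independently of $J$. By \eqref{levy} for $A=\NN$, the set $\SSS$ has zero area. Theorem \ref{full} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complex}]
Parameters outside $\MM$, and those with an attracting cycle, are hyperbolic. Those with a neutral cycle lie on countably many real algebraic curves. Rivera-Letelier \cite{RL} showed that every $c\in\MM$ with only repelling cycles and a non-recurrent critical point is a density point of $\C\sm\MM$. So these parameters have zero area. By \eqref{dichotomy}, each remaining parameter is infinitely renormalizable or lies in one of countably many sets $\NN$. These sets are null by Theorem \ref{zero}.
\end{proof}

\end{document}
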